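\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{Kneser}{Kneser's theorem}
\newtheorem*{Chernoff}{Chernoff's inequality}
\newtheorem*{FKG}{The FKG inequality}
\newtheorem*{Janson}{Janson's inequality}
\newtheorem*{McDiarmid}{McDiarmid's inequality}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SF}{SF_0}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}

\title[The sharp threshold for random sum-free subsets]{A short proof of the sharp threshold for random sum-free subsets}
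\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balogh, Morris, and Samotij proved that $p=\sqrt{\log n/(3n)}$ is a sharp threshold for the odd elements to form the unique largest sum-free subset of a $p$-random subset of $\ZZ_{2n}$. We give a short, self-contained proof. It uses no transference theorem, general container theorem, removal lemma, or Fourier analysis. The main step is a greedy procedure that places each sum-free subset of an Abelian group $G$, apart from $O(\sqrt{|G|})$ elements, in a container that is either small or itself sum-free. The same argument gives their threshold theorem for all groups of type~I, with explicit constants.
\end{abstract}

\maketitle

\section{Introduction}

Many theorems of extremal combinatorics survive when the ground set is replaced by a sparse random subset of it. Early results of this kind are due to Babai, Simonovits, and Spencer~\cite{BSS} for graphs and to Kohayakawa, {\L}uczak, and R\"odl~\cite{KLR} for arithmetic progressions. General theorems of Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch} now give the approximate answer to a wide class of such problems. Identifying the extremal configurations exactly takes more work, and typically a density that is larger by a power of a logarithm. For graphs, see the papers of DeMarco and Kahn~\cite{DK} and of Hoshen and Samotij~\cite{HS}.

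This paper concerns the exact problem for sum-free sets. A subset of an Abelian group $G$ is \emph{sum-free} if it contains no $x,y,z$, distinct or not, with $x+y=z$. For $Y\subseteq G$, let $\SF(Y)$ be the family of sum-free subsets of $Y$ of maximum size. We write $G_p$ for the random set that contains each element of $G$ independently with probability~$p$. The only member of $\SF(\ZZ_{2n})$ is the set $O_{2n}$ of odd residues, and Balogh, Morris, and Samotij found the point at which a random subset inherits this property.

\begin{thm}[{\cite[Theorem~1.1]{BMS}}]\label{thm:sharp}
Let $G=\ZZ_{2n}$, let $\log n/n\ll p\le 1$, and define $C=C(n)$ by $p^2n=C\log n$. Then, as $n\to\infty$,
\[
\Pr\big(\SF(G_p)=\{G_p\cap O_{2n}\}\big)\to
\begin{cases}
0&\text{if $C\le 1/3$ for all large $n$,}\\
1&\text{if $\liminf C>1/3$.}
\end{cases}
\]
\end{thm}

They also located the threshold, up to a constant factor, in a larger class of groups. Following~\cite{BMS}, we call $Y\subseteq G$ \emph{sum-free good} if each member of $\SF(Y)$ equals $Y\cap A$ for some $A\in\SF(G)$. The next result is~\cite[Theorem~1.2]{BMS}, with explicit values for the two constants.

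\begin{thm}\label{thm:typeI}
Fix a prime $q\equiv 2\pmod 3$. Let $G$ be an Abelian group whose order $N$ is a multiple of $q$, let $\log N/N\ll p\le1$, and define $C$ by $p^2N=C\log N$. Then, as $N\to\infty$,
\[
\Pr\big(G_p\text{ is sum-free good}\big)\to
\begin{cases}
0&\text{if $C\le 1/50$,}\\
1&\text{if $C\ge 200q$.}
\end{cases}
\]
\end{thm}

The proofs of the $1$-statements in~\cite{BMS} have two stages. The first is a stability theorem: a largest sum-free subset of $G_p$ has only $o(p|G|)$ elements outside some $A\in\SF(G)$. It combines the transference theorem of~\cite{CG} with a removal-type lemma of Lev, {\L}uczak, and Schoen~\cite{LLS} and a structural lemma of Green and Ruzsa~\cite{GR}. Transference can be replaced by the method of~\cite{Sam} or by hypergraph containers~\cite{BMS2,ST}, and there are now short proofs of the container theorem~\cite{CS,NP} and a simpler dense model theorem~\cite{Nen}. These routes still pass through a general theorem on hypergraphs, followed by a result on sets with few solutions of $x+y=z$. The second stage rules out the remaining elements. For $\ZZ_{2n}$ it is a count of triples of sets, with four parameters and three regimes of Janson's inequality. Bushaw, Collares Neto, Morris, and Smith~\cite{BCMS} built on both stages to find the sharp threshold in every Abelian group of even order. We do not reprove their extension.

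We shorten both stages. The first becomes Lemma~\ref{lem:containers}, which is proved from scratch in under a page. Its containers are either too small to matter or exactly sum-free, so no removal step is needed, and only $O(\sqrt{|G|})$ exceptional elements remain. In the second stage we keep just a small proportion of these elements. A single estimate then covers every $p\gg|G|^{-1/2}$ and every possible number of exceptional elements, and it yields the $1$-statements of both theorems.

Several of the ideas come from earlier work. The procedure in Lemma~\ref{lem:containers} is of Kleitman--Winston type~\cite{KW}. Its closest relative is the algorithm that Alon, Balogh, Morris, and Samotij~\cite[Section~4]{ABMS} used to count sum-free sets, which also alternates between building an auxiliary graph and querying its vertices of high degree. What we add is a cap on the degrees, which reduces the analysis to one double count, and a stopping rule that makes large containers sum-free. That popular differences lead to exactly sum-free sets above density $1/3$ goes back to~\cite{LLS}. The graphs $\Gamma_S$ below are those of~\cite{BMS}. Applying a matching version of Janson's inequality to a selected part of the exceptional set is a device used for graphs in~\cite{HS}. Our $0$-statements follow~\cite{BMS} for Theorem~\ref{thm:sharp} and the strategy of~\cite{BCMS} for Theorem~\ref{thm:typeI}.

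Section~\ref{sec:prelim} collects the standard tools, and Section~\ref{sec:method} contains the main argument. We deduce Theorem~\ref{thm:typeI} in Section~\ref{sec:typeI} and Theorem~\ref{thm:sharp} in Section~\ref{sec:Z2n}. These last two sections are independent of each other.

\section{Preliminaries and tools}\label{sec:prelim}

\subsection{Extremal results on Abelian groups}

Throughout, $G$ is an Abelian group of order $N$. It is of \emph{type I($q$)} if $q$ is the least prime divisor of $N$ that is congruent to $2$ modulo~$3$. The facts we need about such groups are due to Diananda and Yap~\cite{DY} and Green and Ruzsa~\cite[Section~5]{GR}. We include their short derivation from the following classical result~\cite{Kne}.

\begin{Kneser}
If $X\subseteq G$ is nonempty and $H=\{h\in G: X+X+h=X+X\}$, then $|X+X|\ge 2|X+H|-|H|$.
\end{Kneser}

\begin{lemma}\label{lem:groups}
Let $G$ be of type I($q$).
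\begin{itemize}
\item[$(a)$] Each $A\in\SF(G)$ is a union of $(q+1)/3$ nonzero cosets of a subgroup of index $q$, and $A+A=G\setminus A$. In particular, $|A|=\big(\frac13+\frac1{3q}\big)N$ and $|\SF(G)|\le 2^qN$.
\item[$(b)$] Each sum-free set with more than $\big(\frac13+\frac1{3q+9}\big)N$ elements lies in a member of $\SF(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $X$ be a set as in $(b)$, let $H$ be as in Kneser's theorem, and put $A=X+H$. The set $A+A=X+X$ is a union of $H$-cosets that misses $X$, so it misses $A$. Thus $A$ is sum-free. If $H$ has index $r$ and $A$ consists of $a$ cosets, then
\[
2a-1\le |A+A|/|H|\le r-a.
\]
As $a>r/3$, this forces $3a=r+1$ and $A+A=G\setminus A$. Now $r\equiv2\pmod3$, so $r$ has a prime factor congruent to $2$ modulo $3$, and $r\ge q$. Also $\frac13+\frac1{3r}=\frac ar>\frac13+\frac1{3q+9}$, so $r<q+3$. Hence $r=q$.

Such sets $X$ exist: with $q=3k+2$, take the preimage of $\{k+1,\dots,2k+1\}$ under a homomorphism onto $\ZZ_q$. So the sets $A$ obtained above are exactly the members of $\SF(G)$. Finally, each subgroup of index $q$ is the kernel of one of the $N$ characters of~$G$.
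\end{proof}

\begin{remark}
For $q=2$, and so for Theorem~\ref{thm:sharp}, an argument of Freiman can replace Kneser's theorem. If $X$ is sum-free and $|X|>2N/5$, then $H=X-X$ misses $X$, so $|H|<3|X|/2$. For $a,b\in X$, the subsets $X-a$ and $X-b$ of $H$ therefore share more than $|X|/2$ elements. That is, $|X\cap(X+h)|>|X|/2$ for all $h\in H$. Hence $X+h$ meets $X+h'$ for all $h,h'\in H$, and so $h-h'\in H$. Thus $H$ is a subgroup, necessarily of index $2$, and $X\subseteq G\setminus H$.
\end{remark}

\subsection{Probabilistic tools}

The first three inequalities can be found in~\cite[Chapter~2]{JLR}. The fourth, from~\cite{McD}, is needed only for the $0$-statement of Theorem~\ref{thm:typeI}. Let $V_p$ be the $p$-random subset of a finite set $V$, and let $(B_i)$ be a finite family of nonempty subsets of~$V$.

\begin{Chernoff}
Let $Z$ be binomial or Poisson and let $0<\delta\le1$. Then $\Pr(Z\ge(1+\delta)m)\le e^{-\delta^2m/3}$ if $m\ge\Ex Z$, and $\Pr(Z\le(1-\delta)m)\le e^{-\delta^2m/2}$ if $0\le m\le\Ex Z$.
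\end{Chernoff}

\begin{FKG}
$\Pr(V_p\text{ contains no }B_i)\ge\prod_i(1-p^{|B_i|})$.
\end{FKG}

\begin{Janson}
$\Pr(V_p\text{ contains no }B_i)\le e^{-\mu^2/\bar\Delta}$, where $\mu=\sum_ip^{|B_i|}$ and $\bar\Delta$ is the sum of $p^{|B_i\cup B_j|}$ over all ordered pairs $(i,j)$ with $B_i\cap B_j\ne\emptyset$, including those with $i=j$.
\end{Janson}

\begin{McDiarmid}
If $Z$ is a function of $m$ independent random variables, and changing any one of them changes $Z$ by at most $c$, then $\Pr(Z\le\Ex Z-y)\le e^{-2y^2/(mc^2)}$ for $y>0$.
\end{McDiarmid}

For the edges of a graph $\Gamma$ on $V$ with maximum degree at most $d$, we have $\mu=p^2e(\Gamma)$ and $\bar\Delta\le(1+2pd)\mu$. So Janson's inequality gives
\begin{equation}\label{eq:janson}
\Pr\big(\Gamma[V_p]\text{ has no edges}\big)\le\exp\Big(-\frac{p^2e(\Gamma)}{1+2pd}\Big).
\end{equation}
We also use the bound
\begin{equation}\label{eq:sum}
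\sum_{0\le j\le t}\frac{x^j}{j!}\le\Big(\frac xt\Big)^t\sum_{j\ge0}\frac{t^j}{j!}=\Big(\frac{ex}t\Big)^t\qquad(0<t\le x).
\end{equation}
The next lemma is standard; compare~\cite[Section~8.4]{AS} and~\cite[Section~3.1]{HS}. Here $\nu$ denotes the size of a largest matching.

\begin{lemma}\label{lem:matching}
Let $\Gamma$ be a graph on $V$ with maximum degree at most $d$. If $0<t\le x$ and $p^2e(\Gamma)\le x$, then
\[
\Pr\big(\nu(\Gamma[V_p])\le t\big)\le\Big(\frac{ex}t\Big)^t\exp\Big(-\frac{p^2(e(\Gamma)-2td)}{1+2pd}\Big).
\]
\end{lemma}

\begin{proof}
If $\nu(\Gamma[V_p])\le t$, then $\Gamma$ has a matching $M$ with $j\le t$ edges such that $V_p$ contains $V(M)$ and spans no edge of $\Gamma-V(M)$. For fixed $M$ these two events are independent. The first has probability $p^{2j}$. The second is bounded by~\eqref{eq:janson}, since $\Gamma-V(M)$ has at least $e(\Gamma)-2td$ edges. Sum over the at most $e(\Gamma)^j/j!$ choices of $M$ and apply~\eqref{eq:sum}.
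\end{proof}

\subsection{Notation}

We put $\lambda=p^2N$. The prime $q$ is fixed, $N$ is large, and ``with high probability'' means with probability $1-o(1)$ as $N\to\infty$. Given $A\in\SF(G)$ and $S\subseteq G\setminus A$, let $\Gamma_S$ be the graph on $A$ in which distinct $a$ and $b$ are adjacent if $a+b$, $a-b$, or $b-a$ lies in $S$. Its maximum degree is at most $3|S|$, and no sum-free set that contains $S$ contains an edge of $\Gamma_S$. We abbreviate $\Gamma_{\{x\}}$ to $\Gamma_x$ and $\Gamma_S[G_p\cap A]$ to $\Gamma_S[G_p]$.

\section{Sum-free containers}\label{sec:method}

The following deterministic lemma holds in every finite Abelian group.

\begin{lemma}\label{lem:containers}
Let $0<\eps\le1$. There are a family $\F$ of subsets of $G$, each of size at most $7\sqrt N/\eps$, and sets $X(F)\subseteq G\setminus F$ for $F\in\F$, with the following properties.
\begin{itemize}
\item[$(a)$] For every sum-free $B\subseteq G$ there is an $F\in\F$ with $F\subseteq B\subseteq F\cup X(F)$.
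\item[$(b)$] Each $X(F)$ is sum-free or has at most $(1/3+\eps)N$ elements.
\end{itemize}
\end{lemma}

\begin{proof}
Fix an ordering of $G$, and let $B$ be sum-free. We maintain sets $D,T\subseteq B$, initially empty, and a set $X$, initially $G$. Two elements of $X$ are \emph{neighbours} if one of their two differences lies in $D$. Repeat the following step until neither rule applies.
\begin{itemize}
\item[(1)] If some element of $X$ has at least $\sqrt N$ neighbours, let $v$ be the first such element. If $v\in B$, add $v$ to $T$ and delete its neighbours from $X$. In either case, delete $v$ from~$X$.
\item[(2)] Otherwise, if some $v\in X$ has $|X\cap(X+v)|\ge\eps N$, take the first such $v$. If $v\in B$, add $v$ to $D$. In either case, delete $v$ from $X$.
\end{itemize}
Let $F=D\cup T$ at the end. Two elements of $B$ are never neighbours, so $F\subseteq B\subseteq F\cup X$, and clearly $F\cap X=\emptyset$. The procedure consults $B$ only by asking whether $v\in B$, and the answer is yes exactly when $v\in F$. So $F$ determines the whole run, and we may call the final set $X(F)$. Let $\F$ consist of all sets $F$ that arise in this way. Then $(a)$ holds.

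Next we bound $|F|$. Each addition to $T$ deletes at least $\sqrt N$ elements, so $|T|\le\sqrt N$. An element gains neighbours only when $D$ grows. It then gains at most two, and it had fewer than $\sqrt N$ beforehand because rule~(1) did not apply. So no element ever has more than $\sqrt N+2\le3\sqrt N$ neighbours. Now follow the quantity
\[
\Phi=\big|\{(u,d)\in X\times D: u+d\in X\}\big|,
\]
which starts at $0$ and is never negative. Each addition to $D$ raises $\Phi$ by at least $\eps N$. Each deletion of an element from $X$ lowers $\Phi$ by at most twice the number of its neighbours, so by at most $6\sqrt N$. There are at most $N$ deletions, and hence $\eps N|D|\le6N^{3/2}$. It follows that $|F|\le7\sqrt N/\eps$.

Finally, the set $X=X(F)$ satisfies $|X\cap(X+v)|<\eps N$ for every $v\in X$. If $x$, $y$, and $x+y$ all lie in $X$, then any two of the three translates
\[
X,\qquad X+x,\qquad X+x+y
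\]
share fewer than $\eps N$ elements. Thus $3|X|-3\eps N\le N$, which proves $(b)$.
\end{proof}

A union bound over $\F$ now gives stability.

\begin{prop}\label{prop:stability}
Let $G$ be of type I($q$), let $K=21(q+3)$, and suppose that $\lambda\to\infty$. With high probability, every $B\in\SF(G_p)$ satisfies $|B\setminus A|\le K\sqrt N$ for some $A\in\SF(G)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:containers} with $\eps=1/(3q+9)$. The sets in $\F$ have size at most $t=K\sqrt N$, and $t=o(pN)$. Fix $\beta$ with $\frac13+\eps<\beta<\frac13+\frac1{3q}$. By Chernoff's inequality, with high probability a fixed member of $\SF(G)$ contains at least $\beta pN+t$ elements of $G_p$. Assume this, so that every $B\in\SF(G_p)$ has $|B|\ge\beta pN+t$.

Given such a $B$, take $F\in\F$ with $F\subseteq B\subseteq F\cup X(F)$. If $|X(F)|>(1/3+\eps)N$, then $X(F)$ is sum-free, so it lies in some $A\in\SF(G)$ by Lemma~\ref{lem:groups}$(b)$. Then $B\setminus A\subseteq F$, as required. Otherwise $|X(F)|\le(1/3+\eps)N$, while
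\[
F\subseteq G_p\qquad\text{and}\qquad|G_p\cap X(F)|\ge\beta pN.
\]
For fixed $F$ these two events are independent. By Chernoff's inequality, the second has probability at most $e^{-cpN}$ for some $c=c(q)>0$. By~\eqref{eq:sum}, the probability that any such $F$ exists is at most
\[
\sum_{j\le t}\binom Njp^je^{-cpN}\le\Big(\frac{epN}t\Big)^te^{-cpN}=e^{-(c-o(1))pN}=o(1).\qedhere
\]
\end{proof}

It remains to exclude the few elements outside $A$. Call $S\subseteq G\setminus(A\cup\{0\})$ \emph{admissible} for $A$ if $1\le|S|\le\sqrt N$ and no two distinct elements of $S$ sum to zero.

\begin{prop}\label{prop:exact}
Let $G$ be of type I($q$) and suppose that $\lambda\to\infty$. The probability that $G_p$ is not sum-free good is at most
\begin{equation}\label{eq:main}
o(1)+\sum_{A\in\SF(G)}\;\sum_{S\text{ admissible for }A}p^{|S|}\exp\Big(-\frac{p^2e(\Gamma_S)}{1+6p}+o(\lambda)|S|\Big),
\end{equation}
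where the term $o(\lambda)$ is uniform in $A$ and $S$.
\end{prop}

\begin{proof}
Put $L=\lambda^{2/3}$. Assume the conclusion of Proposition~\ref{prop:stability}, and suppose that some $B\in\SF(G_p)$ is not of the form $G_p\cap A$ with $A\in\SF(G)$. Choose $A$ with $k=|B\setminus A|\le K\sqrt N$. As $B$ has maximum size, $k\ge1$ and $|(G_p\cap A)\setminus B|\le k$. Let $s=\lceil k/L\rceil$. Then $s\le\lceil k/2\rceil$ and
\begin{equation}\label{eq:s}
s\le1+K\sqrt N/L=o(\sqrt N).
\end{equation}
Since $0\notin B$, we can therefore choose an admissible $S\subseteq B\setminus A$ of size $s$. Every edge of $\Gamma_S[G_p]$ meets $(G_p\cap A)\setminus B$, and so
\begin{equation}\label{eq:witness}
S\subseteq G_p\qquad\text{and}\qquad\nu\big(\Gamma_S[G_p]\big)\le Ls.
\end{equation}

Now fix $A$ and an admissible $S$ whose size $s$ satisfies~\eqref{eq:s}. The two events in~\eqref{eq:witness} are independent, and the first has probability $p^s$. We bound the second by Lemma~\ref{lem:matching} with $d=3s$, $t=Ls$, and $x=\lambda s$. This is allowed because $e(\Gamma_S)\le3s|A|/2\le sN$. By~\eqref{eq:s} and $L\le N^{2/3}$,
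\begin{align*}
t\log(ex/t)&=s\lambda^{2/3}\log(e\lambda^{1/3})=o(\lambda)s,\\
2p^2td&\le 6\lambda s(L+K\sqrt N)/N=o(\lambda)s,\\
2pd&\le6p+6K\lambda^{-1/6}=6p+o(1).
\end{align*}
As $p^2e(\Gamma_S)\le\lambda s$, it follows that the probability of~\eqref{eq:witness} is at most the corresponding term of~\eqref{eq:main}.
\end{proof}

\section{Abelian groups of type I}\label{sec:typeI}

A group whose order is divisible by $q$ is of type I($q'$) for one of finitely many primes $q'\le q$. In proving Theorem~\ref{thm:typeI} we may therefore assume that $G$ is of type I($q$).

\begin{proof}[Proof of the $0$-statement in Theorem~\ref{thm:typeI}]
Fix $A\in\SF(G)$, a union of nonzero cosets of a subgroup $H$ of index $q$. Since $|\SF(G)|\le2^qN$, it suffices to show that $G_p\cap A\in\SF(G_p)$ with probability $o(1/N)$. For $Y\subseteq A$, call $x\in H\setminus\{0\}$ \emph{safe for $Y$} if $x\notin(Y+Y)\cup(Y-Y)$. In that case $Y\cup\{x\}$ is sum-free, because $2x\in H$. Let $f(Y)$ be the number of safe elements, and put
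\[
y=Ne^{-10\lambda}/(5q)\ge N^{4/5}/(5q).
\]
We claim that $f(G_p\cap A)\ge y$ with probability $1-o(1/N)$.

Let $a_1,a_2,\dots$ be independent uniform elements of $A$, and let $M$ be an independent Poisson variable with mean $-|A|\log(1-p)\le2pN/3$. Then $\{a_1,\dots,a_M\}$ has the same distribution as $G_p\cap A$, and $\Pr(M>pN)\le e^{-pN/18}=o(1/N)$. As $f$ is decreasing, it is enough to prove the claim for $Y=\{a_1,\dots,a_m\}$, where $m=\lfloor pN\rfloor$.

For at least $N/(2q)-1$ elements $x\in H\setminus\{0\}$, the equation $2a=x$ has at most $2q$ solutions. Reveal $a_1,\dots,a_m$ in turn. Such an $x$ stays safe provided that each $a_i$ avoids a set of at most $3m+2q$ values determined by its predecessors. Since $|A|\ge N/3$, this has probability at least $(1-(9+o(1))p)^m\ge e^{-10\lambda}$. Hence $\Ex f(Y)\ge2y$. Changing one $a_i$ changes $f(Y)$ by at most $3m$, and $m\le\sqrt{N\log N}$. By McDiarmid's inequality,
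\[
\Pr\big(f(Y)<y\big)\le e^{-2y^2/(9m^3)}\le\exp\big(-N^{1/10-o(1)}\big),
\]
which proves the claim.

The set $G_p\cap H$ is independent of $G_p\cap A$. So, given $f(G_p\cap A)\ge y$, it contains no safe element with probability at most $e^{-py}$. This is $o(1/N)$: if $\lambda\le1$ then $py=\Omega(pN)\gg\log N$, and otherwise $py\ge N^{3/10}/(5q)$.
\end{proof}

\begin{proof}[Proof of the $1$-statement in Theorem~\ref{thm:typeI}]
Let $A$ and $H$ be as above, and let $x\notin A\cup\{0\}$. We first show that $e(\Gamma_x)\ge N/(3q)$. If $q=2$, then $x\in H$, and the pairs $\{a,a+x\}$ with $a\in A$ give at least $N/4$ edges. If $q>2$, then $N$ is odd. By Lemma~\ref{lem:groups}$(a)$ we can write $x=a+b$ with $a,b\in A$, and the pairs $\{a+h,b-h\}$ with $h\in H$ give at least $(N/q-1)/2$ edges.

A given pair is an edge of $\Gamma_x$ for at most three values of $x$, so $e(\Gamma_S)\ge|S|N/(9q)$ for every admissible $S$. Since $1+6p\le7$ and $\lambda\ge200q\log N$, each term of the sum in~\eqref{eq:main} is at most $e^{-\lambda|S|/(64q)}\le N^{-3|S|}$. The sum is therefore at most $2^qN\sum_{s\ge1}N^{-2s}=o(1)$.
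\end{proof}

\section{The group \texorpdfstring{$\ZZ_{2n}$}{Z2n}}\label{sec:Z2n}

Now let $G=\ZZ_{2n}$, so that $N=2n$, $q=2$, and $A=O_{2n}$ is the only member of $\SF(G)$. The constant $1/3$ comes from the quantity $pne^{-3p^2n/2}$, which appears in the proofs of both statements. The factor $3/2$ in its exponent is supplied by the following edge count. For a nonzero even residue $x$, put $m_x=3n/2$ if $x\ne n$, and $m_x=n$ if $x=n$.

\begin{lemma}\label{lem:edges}
If $S$ is admissible, then $\sum_{x\in S}m_x-3|S|^2\le e(\Gamma_S)\le\sum_{x\in S}m_x$.
\end{lemma}

\begin{proof}
Each $x\in S$ gives $m_x-n/2$ \emph{difference edges} $\{a,a+x\}$. It also gives between $n/2-1$ and $n/2$ \emph{sum edges} $\{a,x-a\}$, since $2a=x$ has at most two solutions. Distinct elements of $S$ share no sum edge and, as they do not sum to zero, no difference edge. If $a+b=x$ and $a-b=y$, then $2a=x+y$. So for each $(x,y)\in S^2$, at most two edges are both a sum edge of $x$ and a difference edge of $y$. The total loss is at most $|S|+2|S|^2$.
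\end{proof}

\begin{proof}[Proof of the $0$-statement in Theorem~\ref{thm:sharp}]
Assume that $\log n/n\ll p\le\sqrt{\log n/(3n)}$, and let $E$ be the set of even $x$ with $0<x<n$. Call $x\in E$ \emph{safe} if $(G_p\cap A)\cup\{x\}$ is sum-free. Equivalently, $G_p$ contains no edge of $\Gamma_x$ and none of the at most two odd solutions of $2a=x$. Note that $p^3n=o(1)$. By Lemma~\ref{lem:edges}, the FKG inequality, and~\eqref{eq:janson}, all distinct $x,y\in E$ satisfy
\begin{align*}
\Pr(x\text{ is safe})&\ge(1-p)^2(1-p^2)^{3n/2}=(1-o(1))e^{-3p^2n/2},\\
\Pr(x\text{ and }y\text{ are safe})&\le\exp\Big(-\frac{p^2(3n-12)}{1+12p}\Big)=(1+o(1))e^{-3p^2n}.
\end{align*}
Let $Z$ be the number of safe elements of $E\cap G_p$, and put $\mu=p|E|e^{-3p^2n/2}$. Safety depends only on $G_p\cap A$, so $\Ex Z\ge(1-o(1))\mu$ and $\Ex[Z(Z-1)]\le(1+o(1))\mu^2$.

Moreover, $\mu\to\infty$. Indeed, $|E|\ge n/2-1$, and the function $p\mapsto pne^{-3p^2n/2}$ is unimodal, with values $(1-o(1))\log n$ at $p=\log n/n$ and $\sqrt{(\log n)/3}$ at $p=\sqrt{\log n/(3n)}$. Hence $\Pr(Z>0)\ge(\Ex Z)^2/\Ex[Z^2]\to1$. When $Z>0$, the set $G_p\cap A$ is not a largest sum-free subset of $G_p$.
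\end{proof}

\begin{proof}[Proof of the $1$-statement in Theorem~\ref{thm:sharp}]
We must show that the sum in~\eqref{eq:main} tends to zero. Admissible sets have $|S|\le\sqrt N$, so $3p^2|S|^2=o(\lambda)|S|$. By Lemma~\ref{lem:edges}, the sum is thus at most
\[
\sum_{S\ne\emptyset}\prod_{x\in S}w_x\le\exp\Big(\sum_xw_x\Big)-1,
\qquad\text{where}\quad w_x=p\exp\Big(-\frac{p^2m_x}{1+6p}+o(p^2n)\Big)
\]
and $x$ ranges over the nonzero even residues. If $n$ is even, then $w_n\le e^{-p^2n/8}=o(1)$. The other weights sum to at most
\[
pn\exp\Big(-\Big(\frac3{2+12p}-o(1)\Big)p^2n\Big).
\]
If $p\ge n^{-1/3}$, this is at most $n\exp(-n^{1/3}/5)=o(1)$. Otherwise $p=o(1)$ and, since $pn=\sqrt n\cdot\sqrt{p^2n}=\sqrt n\,e^{o(p^2n)}$, it equals
\[
n^{1/2-(3/2-o(1))C}.
\]
This tends to zero because $\liminf C>1/3$. So with high probability $G_p$ is sum-free good, which here means that $\SF(G_p)=\{G_p\cap O_{2n}\}$.
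\end{proof}

\begin{thebibliography}{99}

\bibitem{ABMS} N.~Alon, J.~Balogh, R.~Morris, and W.~Samotij, \emph{Counting sum-free sets in Abelian groups}, Israel J. Math. 199 (2014), 309--344.

\bibitem{AS} N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method}, third ed., Wiley, 2008.

\bibitem{BSS} L.~Babai, M.~Simonovits, and J.~Spencer, \emph{Extremal subgraphs of random graphs}, J. Graph Theory 14 (1990), 599--622.

\bibitem{BMS} J.~Balogh, R.~Morris, and W.~Samotij, \emph{Random sum-free subsets of Abelian groups}, Israel J. Math. 199 (2014); arXiv:1103.2041.

\bibitem{BMS2} J.~Balogh, R.~Morris, and W.~Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. 28 (2015), 669--709.

\bibitem{BCMS} N.~Bushaw, M.~Collares Neto, R.~Morris, and P.~Smith, \emph{The sharp threshold for maximum-size sum-free subsets in even-order abelian groups}, Combin. Probab. Comput. 24 (2015); arXiv:1310.3236.

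\bibitem{CS} M.~Campos and W.~Samotij, \emph{Towards an optimal hypergraph container lemma}, Combinatorica 46 (2026).

\bibitem{CG} D.~Conlon and W.~T. Gowers, \emph{Combinatorial theorems in sparse random sets}, Ann. of Math. 184 (2016), 367--454.

\bibitem{DK} B.~DeMarco and J.~Kahn, \emph{Mantel's theorem for random graphs}, Random Structures Algorithms 47 (2015), 59--72.

\bibitem{DY} P.~H. Diananda and H.~P. Yap, \emph{Maximal sum-free sets of elements of finite groups}, Proc. Japan Acad. 45 (1969), 1--5.

\bibitem{GR} B.~Green and I.~Z. Ruzsa, \emph{Sum-free sets in abelian groups}, Israel J. Math. 147 (2005), 157--188.

\bibitem{HS} I.~Hoshen and W.~Samotij, \emph{Simonovits's theorem in random graphs}, arXiv:2308.13455.

\bibitem{JLR} S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{KW} D.~J. Kleitman and K.~J. Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. 41 (1982), 167--172.

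\bibitem{Kne} M.~Kneser, \emph{Absch\"atzung der asymptotischen Dichte von Summenmengen}, Math. Z. 58 (1953), 459--484.

\bibitem{KLR} Y.~Kohayakawa, T.~{\L}uczak, and V.~R\"odl, \emph{Arithmetic progressions of length three in subsets of a random set}, Acta Arith. 75 (1996), 133--163.

\bibitem{LLS} V.~F. Lev, T.~{\L}uczak, and T.~Schoen, \emph{Sum-free sets in abelian groups}, Israel J. Math. 125 (2001), 347--367.

\bibitem{McD} C.~McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, Cambridge Univ. Press, 1989, 148--188.

\bibitem{Nen} R.~Nenadov, \emph{Simplified dense model theorem for random discrete structures}, arXiv:2610.39176.

\bibitem{NP} R.~Nenadov and H.~T. Pham, \emph{Short proof of the hypergraph container theorem}, arXiv:2408.08514.

\bibitem{Sam} W.~Samotij, \emph{Stability results for random discrete structures}, Random Structures Algorithms 44 (2014); arXiv:1111.6885.

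\bibitem{ST} D.~Saxton and A.~Thomason, \emph{Hypergraph containers}, Invent. Math. 201 (2015), 925--992.

\bibitem{Sch} M.~Schacht, \emph{Extremal results for random discrete structures}, Ann. of Math. 184 (2016), 333--365.

\end{thebibliography}

\end{document}
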